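\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Spec{\operatorname{Spec}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\cO{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\kb{\overline k}

\title[The least volume of a geometrically non-reduced surface]{The least volume of a geometrically non-reduced surface of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

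\begin{document}
\begin{abstract}
For every prime $p$, we determine the least volume of a regular surface of general type in characteristic $p$ that is geometrically non-reduced over its field of constants. It is $p$ for $p\le5$, $p(p-5)^2/2$ for $7\le p\le13$, and $4p(p-3)$ for $p\ge17$.
\end{abstract}
\maketitle

\section{Introduction}
In characteristic $p>0$, the general fiber of a fibration between smooth varieties can be non-reduced. The generic fiber $X$ is then a regular variety over an imperfect field $k=H^0(X,\cO_X)$, and $X_{\kb}$ is non-reduced. The basic example is the curve
\begin{equation}\label{eq:fermat}
 W_p=(x_0^p+s_1x_1^p+s_2x_2^p=0)\subset\PP^2_k,\qquad k=\mathbb F_p(s_1,s_2),
\end{equation}
whose canonical divisor has degree $p(p-3)$. A problem that goes back to Tate's work on genus change is to find how large the invariants of $X$ must be, in terms of $p$, before such behavior can occur. The following is known.
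\begin{itemize}
\item Curves: a geometrically integral regular curve with $\deg K_X<p-3$ is smooth \cite{Tate}. A geometrically non-reduced one satisfies $\deg K_X\ge p(p-3)$ when $p\ge3$ (\cite{JW}; see Lemma~\ref{lem:V}), so $W_p$ is extremal.
\item Surfaces with $-K_X$ nef: regular del Pezzo surfaces are geometrically normal for $p\ge5$ \cite{PW}, whereas for $p=2,3$ the geometrically non-reduced ones have unbounded volume \cite{Tan26}. Wang and Zhang \cite{WZ} proved that nefness of $-K_X$ implies geometric reducedness for $p\ge7$, and gave a counterexample with $K_X\equiv0$ for $p=5$.
\end{itemize}
Among surfaces of general type, geometrically non-reduced ones exist in every characteristic, and the invariant that corresponds to $\deg K_X$ is the volume.

\begin{question}\label{question}
Let $v(p)$ be the least volume of a geometrically non-reduced regular projective surface $S$ of general type, over a field $k=H^0(S,\cO_S)$ of characteristic $p$. What is $v(p)$, and what is the structure of the surfaces whose volume is close to it?
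\end{question}

There are two evident candidates. The surface $\sum s_ix_i^p=0$ in $\PP^3$ has volume $p(p-4)^2$, and the product of $W_p$ with a smooth curve of genus two has volume $4p(p-3)$. For exactly three primes $p\ge5$, neither is optimal.

\subsection{The main results}
\begin{theorem}\label{thm:main}
We have
\[
v(p)=\begin{cases}
p&\text{if } p=2,3,5,\\
p(p-5)^2/2&\text{if } p=7,11,13,\\
4p(p-3)&\text{if } p\ge17.
\end{cases}
\]
In particular, $v(7)=14$, $v(11)=198$ and $v(13)=416$.
\end{theorem}

To our knowledge, $v(p)$ had not been determined for any $p\ge7$. The lower bound comes from a structure theorem: when the volume is small, the non-reducedness is inherited from a curve.

\begin{theorem}\label{thm:structure}
Let $S$ be a geometrically non-reduced regular projective surface over a field $k=H^0(S,\cO_S)$ of characteristic $p\ge7$, with $K_S$ nef and big. Assume that
\[
K_S^2<p(p-5)^2/2 .
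\]
Then there is a fibration $S\to W$ onto a geometrically non-reduced regular curve whose generic fiber is smooth of genus $g\ge2$, and
\[
K_S^2\ge4(g-1)\deg K_W\ge4(g-1)\,p(p-3).
\]
\end{theorem}

The threshold $p(p-5)^2/2$ is optimal for every $p\ge7$; see Theorem~\ref{thm:example}. A similar dichotomy holds in all dimensions.

\begin{theorem}\label{thm:higher}
Let $X$ be a geometrically non-reduced regular projective variety of dimension $n\ge2$ over a field $k=H^0(X,\cO_X)$ of characteristic $p$, with $K_X$ ample. Then $K_X^n\ge p(p-1)/(2n+1)$. If
\[
K_X^n<\frac{p(p-1)^2}{(2n+1)(6n+1)},
\]
then there is a fibration $X\to W$ onto a geometrically non-reduced regular curve, with geometrically integral generic fiber.
\end{theorem}

\begin{remark}
For fixed $n$, the orders of growth $p^2$ and $p^3$ in Theorem~\ref{thm:higher} are optimal (Example~\ref{ex:higher}). We do not claim that the constants are. We also do not determine the least volume of a geometrically non-normal surface.
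\end{remark}

\subsection{Applications}
Applied to a generic fiber, Theorem~\ref{thm:main} becomes a numerical test for separability.

\begin{corollary}\label{cor}
Let $f\colon\mathcal X\to T$ be a fibration of relative dimension two over an algebraically closed field of characteristic $p$, with $\mathcal X$ smooth. If the generic fiber is of general type and has volume less than $v(p)$, then $f$ is separable and its general fibers are integral.
\end{corollary}

\subsection{Strategy of the proof of Theorem~\ref{thm:structure}}
Let $Y$ be the normalization of $(S_{\kb})_{\rm red}$, and let $H$ be the pullback of $K_S$. By the formula of Ji--Waldron \cite{JW}, the divisor $H-K_Y$ contains $p-1$ times the class of a pencil $\Gamma$. Put $d=H\cdot\Gamma$. Elementary surface theory gives
\[
H^2\ge\frac{(p-3)d^2}{d+1},\qquad d\ge(p-2)\Gamma^2-2 .
\]
Hence, if $K_S^2$ is small, so are $d$ and $\Gamma^2$.

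To use the regularity of $S$, we study the pencil after base change to $k^{1/p}$ only, as is done in \cite{WZ} for $K_S\equiv0$. At this level $S$ is the quotient by a foliation that acts non-trivially on the constants. We can therefore choose independently the parameter of a member of the pencil and the derivative of that parameter. If the foliation does not preserve the pencil, this produces a member that is tangent to the foliation at a general point. Its image in $S$ is geometrically singular there, and adjunction on $S$ gives the key inequality
\[
d+p\,\Gamma^2\ge p-3 .
\]
This is incompatible with the previous bounds. So the pencil descends to a rational map from $S$ to a geometrically non-reduced curve. A base point of this map would force $\Gamma^2\ge1$, and hence the map is a morphism.

\section{Preliminaries}
\subsection{Conventions}
\begin{itemize}
\item Varieties are integral. Degrees and intersection numbers on a $k$-variety are computed over $k$.
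\item A \emph{fibration} is a surjective morphism $f$ of normal projective varieties with $f_*\cO=\cO$.
\item A regular projective surface $S$ is \emph{of general type} if $K_S$ is big. Contracting $(-1)$-curves leads to a regular model with nef canonical divisor \cite{Tan18}, and the volume of $S$ is $K^2$ on that model. The field of constants and geometric reducedness depend only on the function field.
\end{itemize}

\subsection{The ground field and geometric multiplicity}\label{sub:field}
A regular projective $k$-variety with $H^0=k$ has the form $X_0\otimes_{k_0}k$, where $k_0$ is finitely generated over $\mathbb F_p$. The variety $X_0$ is regular by flat descent, and so is $X_0\otimes_{k_0}k_0^{\rm sep}$. Intersection numbers, nefness, ampleness and geometric reducedness are unaffected by these changes of field. From now on we therefore assume that
\begin{center}
\emph{$k$ is the separable closure of a finitely generated field $k_0$ of characteristic $p$.}
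\end{center}
Remark~\ref{rem:descent} explains why the fibrations that we construct exist over the original field.

Let $X$ be a projective $k$-variety of dimension $n$ with function field $L$, and let $Y$ be the normalization of $(X_{\kb})_{\rm red}$. Write $m(X)$ for the length of the local ring $L\otimes_k\kb$. It is a power of $p$, and it equals $1$ if and only if $L/k$ is separable. For Cartier divisors $D_i$ on $X$,
\begin{equation}\label{eq:mult}
D_1\cdots D_n=m(X)\,(D_1|_Y\cdots D_n|_Y).
\end{equation}
If $X$ is regular, then $Y$ is $\mathbb Q$-factorial, since $Y\to X$ is a homeomorphism.

\subsection{Frobenius base change}\label{sub:frob}
Suppose that $X$ is normal and $H^0(X,\cO_X)=k$. Put $k'=k^{1/p}$ and $L'=Lk'\subset L^{1/p}$, and let $\pi\colon X'\to X$ be the normalization in $L'$. An element of $L'$ that is algebraic over $k$ has its $p$-th power in $k$, so $H^0(X',\cO_{X'})=k'$.

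\begin{theorem}[{\cite[Corollary~3.4]{Eke}; see also \cite{PW}, \cite[Theorem~1.1]{JW}}]\label{thm:formula}
The sheaf $\Omega_{X'/X}$ is locally free in codimension one, and
$\pi^*K_X\sim K_{X'}+(p-1)\,c_1(\Omega_{X'/X})$.
\end{theorem}

We need the linear system of \cite{JW} in coordinates. Choose a $p$-basis $c_1,\dots,c_N\in k_0^{1/p}$ of $k'/k$, numbered so that $c_1,\dots,c_r$ is a $p$-basis of $L'/L$. Then
\[
m(X)=p^{N-r}m(X'),
\]
and by Mac~Lane's criterion $X$ is geometrically non-reduced exactly when $r<N$. Let $\delta_1,\dots,\delta_r$ be the $L$-derivations of $L'$ dual to $c_1,\dots,c_r$. Let $V\subset L'$ be the $k'$-span of $1$ and all the $\delta_i(c_j)$. By the chain rule, $\delta_i(k')\subset V$.

\begin{lemma}\label{lem:V}
Assume that $X$ is geometrically non-reduced, and put $H=K_X|_Y$.
\begin{enumerate}[\rm(1)]
\item If a field $k'\subset E\subset L'$ is stable under all the $\delta_i$, then $E=(E\cap L)\otimes_k k(c_1,\dots,c_r)$.
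\item $V\ne k'$.
\item There are effective Weil divisors $C,D$ on $Y$ with $H\sim K_Y+(p-1)C+D$ and $V\subset H^0(Y,\cO_Y(C))$.
\item If $n=1$ and $p\ge3$, then $\deg K_X\ge p(p-3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $a\in E$ as $\sum a_Ic^I$ with $a_I\in L$ and $I\in\{0,\dots,p-1\}^r$. If $I$ is maximal with $a_I\ne0$, then $\delta^Ia=I!\,a_I$, so $a_I\in E$. Subtract $a_Ic^I$ and continue.

(2) If $V=k'$, then (1) applies to $E=k'$ and gives $N=r$.

(3) Let $C'\ge0$ be the divisor on $X'$ of the section $dc_1\wedge\dots\wedge dc_r$ of $\det\Omega_{X'/X}$. Replacing $dc_i$ by $dc_j$ multiplies this section by $\delta_i(c_j)$. Hence $V\subset H^0(X',\cO_{X'}(C'))$. Let $C$ be the pullback of $C'$ to $Y$. Now apply Theorem~\ref{thm:formula} to $X$, then to $X'$, and so on. After finitely many steps the variety is geometrically normal. The first step contributes $(p-1)C$, and each later step contributes an effective divisor.

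(4) By (2) and (3), $\deg H\ge-2+(p-1)$. Now use \eqref{eq:mult}.
\end{proof}

\subsection{Adjunction and positivity}\label{sub:facts}
We use the following results.
\begin{enumerate}[(F1)]
\item\label{F:cond} Let $\nu\colon G^\nu\to G$ be the normalization of a Gorenstein projective variety. Then $\nu^*K_G\sim K_{G^\nu}+\mathfrak c$, where $\mathfrak c\ge0$ is defined by the conductor ideal \cite[Proposition~2.3]{Reid}.
\item\label{F:adj} An integral curve $\Gamma$ on a normal $\mathbb Q$-factorial projective surface $Y$ over $\kb$ satisfies $(K_Y+\Gamma)\cdot\Gamma\ge-2$ \cite[Proposition~2.35]{Kol13}.
\item\label{F:tate} A geometrically integral regular projective curve of arithmetic genus less than $(p-1)/2$ is smooth \cite{Tate}.
\item\label{F:nef} For a family of stable curves $\mathcal C\to B$ over a smooth projective curve over $\kb$, the sheaf $\omega_{\mathcal C/B}$ is nef (\cite{Szp}, \cite[Theorem~0.4]{Keel}).
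\item\label{F:sep} If $\kb\subset F\subset F'$ are finitely generated extensions, $F$ has transcendence degree one, and $F$ is algebraically closed in $F'$, then $F'/F$ is separable \cite[Lemma~7.2]{Bad}.
\item\label{F:MM} Let $Z$ be a normal projective variety over $\kb$ with an ample Cartier divisor $H$. If a curve $C$ in the smooth locus has $K_Z\cdot C<0$, then there is a rational curve $R$ with $H\cdot R\le2\dim Z\,(H\cdot C)/(-K_Z\cdot C)$ \cite[Theorem~5]{MM}.
\end{enumerate}

\subsection{Two lemmas}
\begin{lemma}\label{lem:scroll}
Let $Z\to B$ be a fibration from a smooth projective surface onto a curve over $\kb$, with general fiber $F$. Let $H$ be a nef divisor with $d=H\cdot F>0$. Then
\[
K_Z\cdot H\ge-2d-H^2/d .
\]
\end{lemma}
\begin{proof}
The curve $F$ is integral by \ref{F:sep}. Suppose first that $p_a(F)=0$. Contract $Z$ to a $\PP^1$-bundle $Z_0\to B$. Let $E_i$ be the total transforms of the exceptional curves, and put $m_i=H\cdot E_i$. Each $E_i$ is an effective subdivisor of a fiber, so $0\le m_i\le d$. The pushforward of $H$ is numerically $-\frac d2K_{Z_0/B}+bF$ for some $b$. Since $K_{Z_0/B}^2=0$, we get
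\[
H^2=2bd-\sum m_i^2,\qquad K_{Z/B}\cdot H=-2b+\sum m_i\ge-H^2/d .
\]
The claim follows because $\deg K_B\ge-2$.

Now suppose that $p_a(F)\ge1$. We may assume that $K_Z\cdot H<0$, so that $Z$ is birationally ruled over a curve of genus $q=h^1(\cO_Z)$. If $q>0$, then $F$ dominates that curve. Thus $q\le p_a(F)$ in any case. For a second general fiber $F'$, the sequence
\[
0\to\omega_Z\to\omega_Z(F+F')\to\omega_F\oplus\omega_{F'}\to0
\]
gives $h^0(K_Z+F+F')\ge2p_a(F)-q>0$. Hence $K_Z\cdot H\ge-2d$.
\end{proof}

The second lemma is a local form of the divisibility in Tate's genus change theorem.

\begin{lemma}\label{lem:cond}
Let $A$ be a noetherian ring of characteristic $p$, let $A'=A[c]/(c^p-s)$ with $s\in A$, and put $\delta=d/dc$. Let $f\in A'$ be a nonzerodivisor such that $R=A/(f^p)\to R'=A'/(f)$ is a birational extension of domains. Then the conductor of $R\subset R'$ is $\delta(f)^{p-1}R'$.
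\end{lemma}
\begin{proof}
The map $-\delta^{p-1}$ extracts the coefficient of $c^{p-1}$, so it freely generates the $A'$-module $\Hom_A(A',A)$. Hence it freely generates $\Hom_R(A'/(f^p),R)$ over $A'/(f^p)$. The homomorphisms that vanish on $(f)$ are therefore the maps $x\mapsto\delta^{p-1}(f^{p-1}bx)$ with $b\in A'$. The conductor consists of their values at $1$. By the Leibniz rule,
\[
\delta^{p-1}(f^{p-1}b)\equiv(p-1)!\,\delta(f)^{p-1}b\pmod f.\qedhere
\]
\end{proof}

\section{Descent of pencils}\label{sec:pencil}
In this section $X$ is a geometrically non-reduced regular projective variety of dimension $n\ge2$ with $H^0(X,\cO_X)=k$. We assume that $K_X$ is nef and big, and that it is ample if $n\ge3$. We keep the notation of \S\ref{sub:frob}.

\begin{definition}
A \emph{pencil in $V$} is a non-constant quotient $t$ of two elements of the $\kb$-span of $V$ in $K(Y)$. Let $B$ be the smooth projective curve whose function field is the algebraic closure of $\kb(t)$ in $K(Y)$. Let $\Gamma\subset Y$ be the closure of a general fiber of $Y\dashrightarrow B$; it is a prime divisor by \ref{F:sep}. We put
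\[
\mu=[K(B):\kb(t)],\qquad d=\Gamma\cdot H^{n-1},\qquad e=\Gamma^2\cdot H^{n-2}.
\]
\end{definition}

Pencils in $V$ exist by Lemma~\ref{lem:V}(2). The number $d$ is a positive integer; for $n=2$ this follows from the Hodge index theorem, as $\Gamma$ is nef. The number $e$ is rational and non-negative. By Lemma~\ref{lem:V}(3),
\begin{equation}\label{eq:basic}
H\equiv K_Y+(p-1)\mu\Gamma+D',\qquad D'\ge0 .
\end{equation}

\begin{proposition}\label{prop:descent}
If $m(X)=p$, then at least one of the following holds.
\begin{enumerate}[\rm(1)]
\item Some pencil in $V$ has $\mu\ge p$ or $e\ge1$.
\item Some pencil in $V$ has an integral member $\Gamma$ with
\[
d+pe\ge K_{\Gamma^\nu}\cdot H^{n-2}+p-1 .
\]
\item There is a fibration $X\to W$ onto a regular curve with $m(W)=p$. Its generic fiber $X_\eta$ is geometrically integral, and $K_{X_\eta}^{n-1}=d$ for some pencil in $V$.
\end{enumerate}
\end{proposition}
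\begin{proof}
Assume that (1) fails. Since $m(X)=p$, we have $N=r+1$, and $X'$ is geometrically integral over $k'$. Let $E$ be the algebraic closure of $k'(V)$ in $L'$.

\medskip\emph{Step 1: $E$ has transcendence degree one over $k'$.}
Otherwise there are algebraically independent $t_1,t_2\in V$. For a general point $y\in Y$, consider the pencil
\[
t=\frac{t_1-t_1(y)}{t_2-t_2(y)} .
\]
It is undefined along a subvariety $Z\ni y$ of codimension two. By Zariski's main theorem, the graph of $Y\dashrightarrow B$ contains $Z\times B$. So every general member $\Gamma$ contains $Z$. As $Y$ is smooth at the generic point of $Z$, intersecting two members gives $e\ge Z\cdot H^{n-2}\ge1$, a contradiction.

\medskip
Fix $t\in V\setminus k'$ for the rest of the proof. Since $\mu<p$, the extension $K(Y)/\kb(t)$ is separable by \ref{F:sep}. Hence $L'/k'(t)$ is separable. It follows that $E/k'(t)$ is finite and separable, that $L'$ is geometrically integral over $E$, and that $E\kb=K(B)$. Because $\delta_i(k')\subset E$, the field $E$ is stable under $\delta_i$ if and only if $\delta_i(t)\in E$.

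\medskip\emph{Step 2: if $\delta_i(t)\notin E$ for some $i$, then {\rm(2)} holds.}
We may take $i=1$. Put $\delta=\delta_1$, $w=\delta(t)$ and $k_1=k(c_2,\dots,c_r)$. Then $t$ and $w$ are algebraically independent over $k'$. Choose a dense affine open subset $\Spec A\subset X$ such that, for
\[
A_1=A\otimes_kk_1,\qquad A'=A_1[c_1]\subset L',
\]
the ring $A'$ is normal, contains $t$, and is smooth over $k'[t]$. Then $\Spec A'$ is open in $X'$. The ring $A'$ is free of rank $p$ over $A_1$, so $A_1$ is regular. Moreover, $\delta$ acts on $A'$ as $d/dc_1$.

For $a,b\in k$, put
\[
f=t-(a+bc_1),\qquad\text{so that}\qquad\delta(f)=w-b .
\]
The points $(a+bc_1,b)$ are Zariski dense in $\mathbb A^2_{k'}$, and $(t,w)\colon\Spec A'\to\mathbb A^2_{k'}$ is dominant. Thus, for general $a$ and $b$, the locus $f=\delta(f)=0$ is non-empty of pure codimension two. The divisor $f=0$ is smooth over $k'$. Let $\Gamma'\subset X'$ be the closure of one of its components that meets this locus. Then $\Gamma'$ is geometrically integral and pulls back to a general member $\Gamma$ on $Y$. The restriction of $\delta(f)$ to $\Gamma'\cap\Spec A'$ is neither zero nor a unit.

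Let $G=\pi(\Gamma')$, a prime Cartier divisor on $X$. At the generic point of $\Gamma'$, the element $f$ is a uniformizer and $\delta(f)$ is a unit. No uniformizer $uf$ is killed by $\delta$, because $\delta(uf)\equiv u\,\delta(f)\pmod f$. On the other hand, $f^p\in A$. So the ramification index along $\Gamma'$ equals $p$, both over $A_1$ and over $A$. This has three consequences:
\begin{itemize}
\item $\pi^*G=p\Gamma'$;
\item $G_1=G\otimes_kk_1$ is generically reduced, hence integral, as it is irreducible and Gorenstein;
\item $\Gamma'\to G_1$ is birational, as $A'$ has rank $p$ over $A_1$.
\end{itemize}
By adjunction on $X$ and \ref{F:cond} for $G_1$,
\[
\pi^*(K_X+G)|_{\Gamma'^\nu}\sim K_{\Gamma'^\nu}+\mathfrak c .
\]
Apply Lemma~\ref{lem:cond} to the localization of $A_1$ at a zero of $\delta(f)$ on $\Gamma'$. It shows that $\mathfrak c\ge(p-1)T$ for some prime divisor $T$. Therefore
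\[
d+pe\ge K_{\Gamma'^\nu}\cdot(\pi^*K_X)^{n-2}+p-1 .
\]
Passing to $\kb$ and normalizing can only decrease the canonical divisor, as in the proof of Lemma~\ref{lem:V}(3). This proves (2).

\medskip\emph{Step 3: if $\delta_i(t)\in E$ for all $i$, then the pencil descends to $X$.}
Let $W$ be the regular projective curve with $K(W)=E\cap L$. By Lemma~\ref{lem:V}(1), $E=K(W)k'$ has degree $p^r$ over $K(W)$, and $L'=L\otimes_{K(W)}E$. Thus $L$ is geometrically integral over $K(W)$. Since $E/k'$ is separable, $m(W)=p^{N-r}=p$. The curve $B$ is the normalization of $(W_{\kb})_{\rm red}$.

\medskip\emph{Step 4: the rational map $X\dashrightarrow W$ is a morphism.}
Choose a finite morphism $W\to\PP^1_k$, and let $\beta$ be the degree of $B\to\PP^1_{\kb}$. The composite $X\dashrightarrow\PP^1_k$ is given by effective Cartier divisors $\Phi_0\sim\Phi_\infty$ without common component. Their pullbacks to $Y$ are numerically $\beta\Gamma$. By \eqref{eq:mult},
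\begin{equation}\label{eq:base}
\Phi_0\cdot\Phi_\infty\cdot K_X^{n-2}=p\beta^2e .
\end{equation}

Suppose that $\Phi_0\cap\Phi_\infty$ has a component $Z$, with generic point $z$. Let $I$ be the ideal of this intersection in the two-dimensional regular local ring $\cO_{X,z}$. Resolve the pencil over $\Spec\cO_{X,z}$ by successively blowing up its base points $q$, and let $a_q\ge1$ be the multiplicity of the pencil at $q$. Noether's formula reads
\[
\operatorname{length}(\cO_{X,z}/I)=\sum_q[\kappa(q):\kappa(z)]\,a_q^2 .
\]
Let $q$ be the last center, and put $\kappa=\kappa(q)$. On its exceptional curve $\PP^1_\kappa$ the pencil has degree $a_q$. By normality, the resolved pencil factors through $W$, so we obtain a non-constant $\kappa$-morphism $\PP^1_\kappa\to W_\kappa$. Over $\overline\kappa$ this factors through $B_{\overline\kappa}$, whence $a_q\ge\beta$.

We also obtain an embedding of $K(W)$ into a purely transcendental extension of $\kappa$. As $K(W)/k$ is not separable, neither is $\kappa/k$. So either $\kappa/\kappa(z)$ is inseparable or $m(Z)\ge p$. In both cases
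\[
[\kappa:\kappa(z)]\,(Z\cdot K_X^{n-2})\ge p .
\]
Now \eqref{eq:base} gives $e\ge1$, a contradiction.

Hence $X\to\PP^1_k$ is a morphism, and it lifts to a fibration $X\to W$. The generic fiber of $Y\to B$ is the normalization of $X_\eta\otimes_{K(W)}K(B)$, so $K_{X_\eta}^{n-1}=d$. This proves (3).
\end{proof}

\begin{remark}\label{rem:descent}
The $c_j$ were chosen in $k_0^{1/p}$, so $E\cap L$ is stable under $\operatorname{Gal}(k/k_0)$. The fibration in (3) therefore descends to $k_0$, and can be extended to the original field of \S\ref{sub:field}. Its base remains regular by flat descent from the total space.
\end{remark}

\section{Surfaces of small volume}\label{sec:surfaces}
Let $X=S$ be a surface as in \S\ref{sec:pencil}.

\begin{lemma}\label{lem:numerics}
Every pencil in $V$ satisfies
\[
H^2\ge\bigl((p-1)\mu-2\bigr)\frac{d^2}{d+1}\qquad\text{and}\qquad d\ge(p-2)e-2 .
\]
\end{lemma}
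\begin{proof}
Apply Lemma~\ref{lem:scroll} to a resolution of $Y$ on which the map to $B$ is a morphism. It gives $K_Y\cdot H\ge-2d-H^2/d$. Intersecting \eqref{eq:basic} with $H$, we obtain
\[
H^2\ge-2d-H^2/d+(p-1)\mu d,
\]
which is the first inequality. Intersecting \eqref{eq:basic} with the nef divisor $\Gamma$ and using \ref{F:adj}, we obtain
\[
d\ge(K_Y+\Gamma)\cdot\Gamma+(p-2)e\ge(p-2)e-2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:relative}
Let $S\to W$ be a fibration onto a curve, with smooth generic fiber of genus $g\ge2$. Then $K_S^2\ge4(g-1)\deg K_W$.
\end{lemma}
\begin{proof}
Since $K_S^2=K_{S/W}^2+4(g-1)\deg K_W$, we must show that $K_{S/W}^2\ge0$. Choose a smooth projective curve $B'$ over $\kb$ that dominates $W_{\kb}$ and over which the generic fiber has a stable model $\mathcal C\to B'$. The surface $S\times_WB'$ is integral and Gorenstein. Let $Z$ be the minimal resolution of its normalization, and let $M$ be the pullback of $K_{S/W}$ to $Z$.

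By \ref{F:cond} and the negativity lemma, $M-K_{Z/B'}$ is effective and vertical. The surface $Z$ dominates $\mathcal C$, which has canonical singularities. Hence $M=P+Q$, where $P$ is the pullback of $\omega_{\mathcal C/B'}$ and $Q$ is effective and vertical. The divisor $P$ is nef by \ref{F:nef}, and $M\cdot Q\ge0$ because $K_S$ is nef. So
\[
M^2=P^2+P\cdot Q+M\cdot Q\ge0 .
\]
Finally, $M^2$ is a positive multiple of $K_{S/W}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
As $d\ge1$, Lemma~\ref{lem:numerics} gives $H^2\ge(p-3)/2$. If $m(S)\ge p^2$, then $K_S^2\ge p^2(p-3)/2$, contrary to the assumption. Hence
\[
m(S)=p,\qquad H^2<(p-5)^2/2 .
\]

Consider any pencil in $V$. If $\mu\ge p$, then $H^2\ge(p^2-p-2)/2$, which is too large. The function $(p-3)x^2/(x+1)$ is increasing for $x\ge0$ and equals $(p-5)^2/2$ at $x=(p-5)/2$. Since $d$ is an integer, Lemma~\ref{lem:numerics} yields
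\[
d\le\frac{p-7}2,\qquad e\le\frac{d+2}{p-2}<\frac12,\qquad d+pe<p-3 .
\]
This excludes case (1) of Proposition~\ref{prop:descent}. It also excludes case (2), because $\deg K_{\Gamma^\nu}\ge-2$.

We thus have a fibration $S\to W$ as in case (3). Its generic fiber is regular and geometrically integral, and its arithmetic genus $g$ satisfies $0<2g-2\le(p-7)/2$. It is smooth by \ref{F:tate}. The inequalities follow from Lemmas~\ref{lem:relative} and~\ref{lem:V}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $K_S$ is nef. Then $K_S^2=m(S)H^2\ge p$, which is the lower bound for $p\le5$. For $p\ge7$, Theorem~\ref{thm:structure} gives
\[
K_S^2\ge\min\{p(p-5)^2/2,\ 4p(p-3)\}.
\]
The first term is the smaller one exactly when $p^2-18p+49<0$, that is, for $p=7,11,13$. The bounds are attained by Examples~\ref{ex:small} and~\ref{ex:product} and Theorem~\ref{thm:example}.
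\end{proof}

\section{Generalization and application}
\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Apply \ref{F:MM} to general complete intersection curves for a multiple of $H$, on $Y$ and on $\Gamma^\nu$. Since $H\cdot R\ge1$, we get
\[
K_Y\cdot H^{n-1}\ge-2nH^n,\qquad K_{\Gamma^\nu}\cdot H^{n-2}\ge-2(n-1)d .
\]
By \eqref{eq:basic} and the Hodge index theorem, every pencil in $V$ therefore satisfies
\begin{equation}\label{eq:higher}
(2n+1)H^n\ge(p-1)\mu d,\qquad e\le\frac{d^2}{H^n}\le\frac{(2n+1)d}{p-1}.
\end{equation}
In particular, $K_X^n\ge m(X)(p-1)/(2n+1)$. This proves the first assertion.

Under the stated upper bound on $K_X^n$, it also shows that $m(X)=p$. Then \eqref{eq:higher} gives $\mu d<(p-1)/(6n+1)$. Hence $\mu<p$ and $e<1$. Using $p\le2(p-1)$, we also find
\[
d+pe-K_{\Gamma^\nu}\cdot H^{n-2}\le d+2(2n+1)d+2(n-1)d=(6n+1)d<p-1 .
\]
Only case (3) of Proposition~\ref{prop:descent} remains.
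\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The generic fiber is regular and has field of constants $K(T)$, so it is geometrically irreducible. It is geometrically reduced by Theorem~\ref{thm:main}. Thus $f$ is separable, and its fibers over a dense open subset of $T$ are integral.
\end{proof}

\section{Examples}
Below, the $s_i$ are independent variables, and $k$ is the separable closure of the field that they generate over $\mathbb F_p$.

\subsection{Hypersurfaces and products}
\begin{example}\label{ex:small}
Let $p\in\{2,3,5\}$ and $a=4/(p-1)$. Consider
\[
S=(y^p+s_0x_0^{pa}+s_1x_1^{pa}+s_2x_2^{pa}=0)\subset\PP(1,1,1,a).
\]
It avoids the point $x_0=x_1=x_2=0$, and differentiating with respect to the $s_i$ shows that it is regular. The direct image of $\cO_S$ on $\PP^2$ is $\bigoplus_{i=0}^{p-1}\cO(-ia)$, so $H^0(S,\cO_S)=k$. The equation becomes a $p$-th power over $\kb$. By adjunction, $\omega_S=\cO_S(1)$ and $K_S^2=p$.
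\end{example}

\begin{example}\label{ex:product}
Let $p\ge5$, let $W_p$ be the curve \eqref{eq:fermat}, and let $G$ be a smooth curve of genus two. Then $S=W_p\times G$ is regular and geometrically non-reduced, and $H^0(S,\cO_S)=k$. The divisor $K_S$ is ample, with $K_S^2=4p(p-3)$.
\end{example}

\begin{example}\label{ex:higher}
Let $p\ge5$. For $j\ge1$, let $G_j\subset\PP^{j+1}$ be a smooth hypersurface of degree $j+3$, and let $G_0$ be a point. For fixed $n$, the volume of $W_p\times G_{n-1}$ is a constant multiple of $p(p-3)$.

Now let $T=(\sum_{i=0}^3s_ix_i^p=0)\subset\PP^3$. The volume of $T\times G_{n-2}$ is a constant multiple of $p(p-4)^2$. Since $(T_{\kb})_{\rm red}$ is a plane, every morphism from $T\times G_{n-2}$ to a curve factors through $G_{n-2}$. It therefore cannot dominate a geometrically non-reduced curve.
\end{example}

\subsection{A surface of volume $p(p-5)^2/2$}
\begin{theorem}\label{thm:example}
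For every $p\ge7$, there is a geometrically non-reduced regular projective surface $S$ with $H^0(S,\cO_S)=k$, $K_S$ nef and $K_S^2=p(p-5)^2/2$. It has no dominant rational map to a geometrically non-reduced curve.
\end{theorem}

In an affine chart, the derivation used below is the one that Wang and Zhang use for $p=5$ \cite[\S6.1]{WZ}. We homogenize it on $\PP(1,1,2)$, which makes the quotient easy to describe for all $p$. Quotients of $\PP^2$ by homogeneous derivations of this kind appear in \cite{Tan26}.

\begin{proof}
\emph{Step 1: the quotient.}
Let $k=\mathbb F_p(s_1,s_2)^{\rm sep}$ and $c_i=s_i^{1/p}$, so that $k'=k(c_1,c_2)$. Let $Q=\PP(1,1,2)_{k'}$, with coordinates $x_0,x_1,z$. On its coordinate ring, consider the $k$-derivation of degree one
\[
\theta=x_0\,\partial_{c_1}+x_1\,\partial_{c_2}+z\,\partial_{x_1}.
\]
Since $\theta^3$ kills $c_1,c_2,x_0,x_1,z$, we have $\theta^p=0$. Hence $\delta=\theta/x_0$ is a derivation of $L'=K(Q)$ with $\delta^p=0$ and $\delta(c_1)=1$. Its kernel $L$ satisfies $L'=L(c_1)$ and $[L':L]=p$. Also $L\cap k'=k$, because $x_0$ and $x_1$ are linearly independent.

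Let $\pi\colon Q\to S_0$ be the quotient, with structure sheaf $\cO_Q\cap L$. It is a normal projective surface with field of constants $k$. In the notation of \S\ref{sub:frob}, we have $S_0'=Q$, $N=2$ and $r=1$. Thus $m(S_0)=p$.

\medskip\emph{Step 2: the singularities.}
Suppose that a derivation $\partial$ of a regular domain satisfies $\partial^p=0$ and $\partial(a)=1$ for some $a$. Then the domain is free over $\ker\partial$ with basis $1,a,\dots,a^{p-1}$, so $\ker\partial$ is regular. This applies on the chart $x_0\ne0$ to $(\theta/x_0,c_1)$. It applies on the chart $x_1\ne0$ to $(\theta/x_1,c_2)$, since $(\theta/x_1)^p$ kills both $L$ and $c_2\notin L$. So $S_0$ is regular away from the image of the vertex.

The chart $z\ne0$ is the quotient of $\Spec k'[x_0,x_1]$ by the involution $\iota=-1$. After setting $z=1$, the derivation $\theta$ anticommutes with $\iota$ and satisfies $\theta(x_1)=1$. Its kernel $R\subset k'[x_0,x_1]$ is therefore regular and $\iota$-stable, and $\Spec R^\iota$ is the corresponding chart of $S_0$.

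On $\Spec R$, the involution acts freely outside the image $o$ of the origin, and it acts trivially on $\kappa(o)$. As $p$ is odd and the fixed point is isolated, $\iota$ acts as $-1$ on $\mathfrak m_o/\mathfrak m_o^2$. Blow up $o$ and divide by $\iota$. This gives a resolution $\sigma\colon S\to S_0$. The blow-up has discrepancy $1$, and the quotient map is simply ramified along the exceptional curve. Hence $K_S=\sigma^*K_{S_0}$.

\medskip\emph{Step 3: the volume.}
On the charts $x_0\ne0$ and $x_1\ne0$, the sheaf $\Omega_{Q/S_0}$ is freely generated by $dc_1$ and $dc_2$ respectively, and $x_0\,dc_2=x_1\,dc_1$. So its class is $\cO_Q(1)$. By Theorem~\ref{thm:formula}, $\pi^*K_{S_0}$ has class $\cO_Q(-4+p-1)=\cO_Q(p-5)$. Thus $K_{S_0}$ is ample, $K_S$ is nef, and \eqref{eq:mult} gives $K_S^2=p(p-5)^2/2$.

\medskip\emph{Step 4: maps to curves.}
Suppose that $k\subset F\subset L$ is the function field of a geometrically non-reduced curve. By Mac~Lane's criterion $[Fk':F]<p^2$, so $Fk'=F(c_1)$. This field is stable under $\delta$. It therefore contains
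\[
\delta(c_2)=x_1/x_0\qquad\text{and}\qquad\delta^2(c_2)=z/x_0^2 .
\]
These two elements are algebraically independent, a contradiction.
\end{proof}

\begin{thebibliography}{Tan26}
\bibitem[B\u{a}d01]{Bad}
L.~B\u{a}descu. \emph{Algebraic surfaces}. Universitext. Springer, 2001.

\bibitem[Eke87]{Eke}
T.~Ekedahl. Foliations and inseparable morphisms. In \emph{Algebraic geometry, Bowdoin, 1985}, Proc. Sympos. Pure Math. 46, pages 139--149. Amer. Math. Soc., 1987.

\bibitem[JW21]{JW}
L.~Ji and J.~Waldron. Structure of geometrically non-reduced varieties. \emph{Trans. Amer. Math. Soc.}, 374(12):8333--8363, 2021.

\bibitem[Kee99]{Keel}
S.~Keel. Basepoint freeness for nef and big line bundles in positive characteristic. \emph{Ann. of Math. (2)}, 149(1):253--286, 1999.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar. \emph{Singularities of the minimal model program}. Cambridge Tracts in Math. 200. Cambridge University Press, 2013.

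\bibitem[MM86]{MM}
Y.~Miyaoka and S.~Mori. A numerical criterion for uniruledness. \emph{Ann. of Math. (2)}, 124(1):65--69, 1986.

\bibitem[PW22]{PW}
Zs.~Patakfalvi and J.~Waldron. Singularities of general fibers and the LMMP. \emph{Amer. J. Math.}, 144(2):505--540, 2022.

\bibitem[Rei94]{Reid}
M.~Reid. Nonnormal del Pezzo surfaces. \emph{Publ. Res. Inst. Math. Sci.}, 30(5):695--727, 1994.

\bibitem[Szp81]{Szp}
L.~Szpiro. Propri\'et\'es num\'eriques du faisceau dualisant relatif. \emph{Ast\'erisque}, 86:44--78, 1981.

\bibitem[Tan18]{Tan18}
H.~Tanaka. Minimal model program for excellent surfaces. \emph{Ann. Inst. Fourier}, 68(1):345--376, 2018.

\bibitem[Tan26]{Tan26}
H.~Tanaka. Unboundedness of regular del Pezzo surfaces over imperfect fields. Preprint, 2026. arXiv:2611.24087.

\bibitem[Tat52]{Tate}
J.~Tate. Genus change in inseparable extensions of function fields. \emph{Proc. Amer. Math. Soc.}, 3:400--406, 1952.

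\bibitem[WZ26]{WZ}
C.~Wang and L.~Zhang. Geometric singularities of regular surfaces with nef anti-canonical divisors over imperfect fields. Preprint, 2026. arXiv:2604.05293.
\end{thebibliography}
\end{document}
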